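\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\sa}{\mathbf{a}}
\newcommand{\sbb}{\mathbf{b}}
\newcommand{\ls}[1]{\langle #1\rangle}

\begin{document}

\title{A Short Proof of the Sequence Reconstruction Theorem\\ for Ternary Deletion Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Levenshtein's sequence reconstruction problem for the deletion channel, the number of outputs needed by the decoder is governed by $N_q(n,d,t)$. This is the largest number of subsequences of length $n-t$ shared by two $q$-ary sequences of length $n$ at Levenshtein distance at least $d$. Wang, Li, and Fu obtained a formula for $N_3(n,2,t)$ by a long case analysis supplemented with computer searches.

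We give a short, self-contained proof that uses no computer. After a power of $1+z+z^2$ is factored out of the generating functions, the estimates become comparisons of short lists of integers. The proof also shows that one value in their theorem is wrong: $N_3(7,2,4)$ is $21$, not $20$. Every other value is confirmed.
\end{abstract}

\section{Introduction}

\IEEEPARstart{L}{evenshtein}~\cite{L1,L2} asked how many distinct noisy copies of a codeword are needed to identify it. The question arises in storage media that supply several reads of the same data, such as DNA and racetrack memories. For the deletion channel, let $D_t(\x)$ be the set of sequences obtained from $\x\in\mathbb{Z}_q^n$ by deleting $t$ symbols. Let $d_L(\x,\y)$ be the least $s$ for which $D_s(\x)$ meets $D_s(\y)$, and put
\[
N_q(n,d,t)=\max\{|D_t(\x)\cap D_t(\y)| : \x,\y\in\mathbb{Z}_q^n,\ d_L(\x,\y)\geq d\}.
\]
Then $N_q(n,d,t)+1$ distinct outputs suffice for every code of minimum distance $d$, and fewer may not.

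Levenshtein~\cite{L2} found $N_q(n,1,t)$, and Gabrys and Yaakobi~\cite{GY} found $N_2(n,2,t)$. Pham, Goyal, and Kiah~\cite{PGK} obtained the asymptotics of $N_2(n,d,t)$, and Sun and Ge~\cite{SG} proved that $N_q(n,d,t)\leq\binom{2d}{d}\binom{n-d}{t-d}$ for every $q$. The ternary case with $d=2$ is due to Wang, Li, and Fu~\cite{WLF}. The same authors later treated general $q$ for sufficiently large $n$~\cite{WLF2}.

Write $D_3(m,s)=\max_{\x\in\mathbb{Z}_3^m}|D_s(\x)|$ for $0\leq s\leq m$, and $D_3(m,s)=0$ otherwise. The answer in~\cite{WLF} is expressed through
\begin{align*}
M_0(n,t)={}&D_3(n-4,t-2)+3D_3(n-5,t-2)+4D_3(n-5,t-3)+3D_3(n-6,t-3)+D_3(n-6,t-4)\\
&+2D_3(n-7,t-3)+2D_3(n-7,t-4)+D_3(n-8,t-4)+D_3(n-12,t-7)-D_3(n-10,t-5),\\
M_1(n,t)={}&D_3(n-4,t-2)+5D_3(n-5,t-2)+4D_3(n-5,t-3)+3D_3(n-6,t-3)\\
&+D_3(n-6,t-4)+D_3(n-8,t-5).
\end{align*}
Apart from the smallest parameters, $N_3(n,2,t)$ is $3^{n-t}$ when $n\leq 3t/2$ and $\max\{M_0(n,t),M_1(n,t)\}$ otherwise. The precise statement is Theorem~\ref{thm:main} below. The proof in~\cite{WLF} needs seven appendices and settles the lengths $n\leq9$ by computer.

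This paper gives a short proof, with one necessary correction. The statement in \cite[Theorem~4]{WLF}, repeated in~\cite{WLF2}, gives $N_3(7,2,4)=M_1(7,4)=20$. However, $1020120$ and $0120102$ are at distance $2$ and have $21$ common subsequences of length $3$. We show that $21$ is the true value and prove the theorem at all other parameters. We also extend the range $n\geq3t$, in which $M_1(n,t)$ is shown to be the maximum, to $n\geq 2t-1$.

Several ingredients come from earlier work. Counting subsequences by their first symbols is standard~\cite{HR,L2,GY}, as is the use of generating functions for the periodic sequence~\cite{HR,FHS}. The two extremal pairs, the induction over a common prefix, and the distinction by the first five symbols come from~\cite{WLF}. The simplification has three sources.
\begin{enumerate}
\item We index by the length of the subsequences and factor out a power of $1+z+z^2$. This replaces the inequalities between sums of values of $D_3$, together with their boundary cases, by comparisons of short lists.
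\item We remove a common prefix or suffix first, and show that a crude bound is enough for this step.
\item The remaining pairs differ at both ends, so the same analysis applies from either end. In the only delicate case, this tells us where one of the sequences fails to be periodic. We therefore do not need the bound for arbitrary nonperiodic sequences in \cite[Lemmas~16--18]{WLF}.
\end{enumerate}

Section~\ref{sec2} states the theorem and develops the counting tools. Section~\ref{sec3} proves the lower bounds, Section~\ref{sec4} proves the upper bound, and Section~\ref{sec5} contains closing remarks.

\section{Definitions and Preliminaries}
\label{sec2}

All sequences are over $\mathbb{Z}_3=\{0,1,2\}$, and juxtaposition denotes concatenation. We write $\x^{(i)}$ for $\x$ with its first $i$ symbols removed. Let $\sa_n$ and $\sbb_n$ be the prefixes of length $n$ of
\[
\sa=012\,012\,012\cdots,\qquad \sbb=102\,012\,012\cdots.
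\]
A sequence is \emph{periodic} if it equals some $\sa_n$ after renaming the symbols. Two sequences of length $n$ form an \emph{admissible} pair if $d_L(\x,\y)\geq2$, that is, if they have no common subsequence of length $n-1$. Removing a common prefix preserves admissibility.

Let $c_k(\x,\y)$ be the number of common subsequences of length $k$, and let $s_k(\x)=c_k(\x,\x)$. These numbers, and admissibility, are unchanged if we rename the symbols, interchange $\x$ and $\y$, or reverse both. The common subsequences of length $k$ that begin with $\uu$ form the \emph{class} $\uu$, whose size is denoted by $c_k^{\uu}(\x,\y)$. We omit the arguments when they are $(\x,\y)$. If $\x/\uu$ is what remains of $\x$ after the shortest prefix containing $\uu$ as a subsequence, then
\[
c_k^{\uu}(\x,\y)=c_{k-|\uu|}(\x/\uu,\y/\uu).
\]
The class is empty when one of the two remainders does not exist.

The result to be proved is the following.

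\begin{theorem}[Wang, Li, and Fu \cite{WLF}, with the value at $(7,4)$ corrected]
\label{thm:main}
Let $t\geq2$.
\begin{enumerate}
\item If $t\leq n\leq 3t/2$, then $N_3(n,2,t)=3^{n-t}$.
\item If $t\leq5$ and $n\geq\max\{6,\lfloor 3t/2\rfloor+1\}$, then $N_3(n,2,t)=M_1(n,t)$, except that $N_3(7,2,4)=21$.
\item If $t\geq6$ and $n\geq\lfloor 3t/2\rfloor+1$, then $N_3(n,2,t)=\max\{M_0(n,t),M_1(n,t)\}$.
\item If $t\geq6$ and $n\geq 2t-1$, and in particular if $n\geq 3t$, then $N_3(n,2,t)=M_1(n,t)$.
\end{enumerate}
\end{theorem}

Throughout, $n=k+t$. For a number $c$ and a power series $F$ in $z$, we write
\[
c\preceq F\quad\text{if}\quad c\leq[z^t]F,\qquad\qquad c\doteq F\quad\text{if}\quad c=[z^t]F.
\]
Coefficients of negative index are zero, and inequalities between series are coefficientwise. The following rule is used without comment. Counting subsequences of length $k-j$ in suffixes of length $n-i$ involves $t-(i-j)$ deletions, so \emph{a bound $F$ for that smaller problem becomes the bound $z^{i-j}F$}. If $i>n$, both the count and the coefficient vanish. Put
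\[
P=1+z+z^2,\qquad A_k=\frac{P^k}{1-z},\qquad R_1=0,\qquad R_k=z^2P^{k-2}\quad(k\geq2).
\]
Thus $A_k=PA_{k-1}$ and $zA_k=A_k-P^k\leq A_k$.

Part (a) of the first lemma is the classical bound of~\cite{HR}.

\begin{lemma}
\label{lem:one}
Let $\vv$ have length $n$.
\begin{enumerate}
\item[(a)] For $k\geq0$ we have $s_k(\vv)\preceq A_k$, with equality if $\vv$ is periodic.
\item[(b)] If $k\geq1$ and $v_1=v_3$, then $s_k(\vv)\preceq A_k-R_{k+1}$. Every prefix of $02\sa$ attains this bound.
\item[(c)] If $k\geq1$ and $v_2=v_4$, then $s_k(\vv)\preceq A_k-R_k$. Every prefix of $\sbb=102\sa$ attains this bound.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear for $k=0$. Taken in order of appearance, the three symbols first occur no earlier than positions $1,2,3$. By induction their classes contribute at most $A_{k-1}$, $zA_{k-1}$, $z^2A_{k-1}$, which proves (a). In (b) the third symbol occurs no earlier than position $4$, which saves $(z^2-z^3)A_{k-1}=R_{k+1}$. In (c) with $k\geq2$, part (b) applied to $\vv^{(1)}$ saves $R_k$ in the class $v_1$; for $k=1$ there is nothing to save. For the sequences named, every step is an equality.
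\end{proof}

\begin{lemma}
\label{lem:rec}
Suppose that $\x$ and $\y$ share a prefix of length $p$. Let $k\geq1$ and $m=\min\{p,3\}$. Then, for some set $S$ of $3-m$ symbols,
\[
c_k(\x,\y)\leq\sum_{j=1}^{m}c_{k-1}(\x^{(j)},\y^{(j)})+\sum_{a\in S}c_k^a(\x^{(p)},\y^{(p)}).
\]
\end{lemma}

\begin{proof}
List the symbols in order of appearance in the prefix, with the absent ones last. For $j\leq m$, the $j$th symbol does not occur before position $j$, so its class has size at most $c_{k-1}(\x^{(j)},\y^{(j)})$. The other $3-m$ symbols are absent from the prefix, so removing the prefix does not change their classes.
\end{proof}

The next lemma contains Levenshtein's bound~\cite{L2} as the case $r=1$, and the upper bound of \cite[Lemma~13]{WLF} as the case $r=2$. An induction of a similar kind, over pairs of unequal lengths, appears in~\cite{SG}.

\begin{lemma}
\label{lem:two}
Let $k\geq r\geq0$, $|\y|=n$, and $|\x|\leq n+r-1$. If $\y$ is not a subsequence of $\x$, then $c_k(\x,\y)\preceq A_k-P^{k-r}$.
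\end{lemma}

\begin{proof}
We use induction on $k$. If $r=0$, then $c_k\leq s_k(\x)\preceq zA_k=A_k-P^k$. If $k=r$, the claim differs from Lemma~\ref{lem:one}(a) only at $t=0$, where $c_k=0$.

Let $k>r\geq1$, and let $p<n$ be the length of the longest common prefix. For $1\leq j\leq p$, induction gives
\[
c_{k-1}(\x^{(j)},\y^{(j)})\preceq z^{j-1}(A_{k-1}-P^{k-1-r}).
\]
By Lemma~\ref{lem:rec}, this settles $p\geq3$.

Let $p\leq2$ and $b=y_{p+1}$. Since $\x^{(p)}$ does not begin with $b$, the pair $(\x^{(p)}/b,\y^{(p+1)})$, if it exists, satisfies the hypothesis with $r-1$. So the class $b$ and the other two classes of $(\x^{(p)},\y^{(p)})$ are bounded by
\[
z^p(A_{k-1}-P^{k-r}),\qquad z^{p+1}A_{k-1},\qquad z^{p+2}A_{k-1}.
\]
These bounds are in decreasing order because $P^{k-r}\leq P^{k-1}$. Using the first $3-p$ of them in Lemma~\ref{lem:rec}, we get
\[
c_k\preceq A_k-\Big(\sum_{j<p}z^j+z^pP\Big)P^{k-1-r}\leq A_k-P^{k-r}.\qedhere
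\]
\end{proof}

We name the bounds for $r=1$ and $r=2$:
\[
L_k=A_k-P^{k-1}=(2z+z^2)A_{k-1}\quad(k\geq1),\qquad K_k=A_k-P^{k-2}\quad(k\geq2).
\]
In particular, $c_k\preceq L_k$ for any two distinct sequences of length $n$. This bound is attained:
\begin{equation}
c_k(\sa_n,\sbb_n)\doteq L_k\qquad(k\geq1,\ n\geq2).
\label{eq:lev}
\end{equation}
Indeed, in the classes $0,1,2$ one remainder is a suffix of the other and is periodic, of length $n-2$, $n-2$, $n-3$ respectively.

For $k\geq3$ we use the abbreviation
\[
\ls{e_0,e_1,\dots,e_m}_k=z^2P^{k-3}\,(e_0+e_1z+\dots+e_mz^m+e_mz^{m+1}+e_mz^{m+2}+\cdots),
\]
in which the last entry is repeated forever. An entrywise inequality between two such lists implies the inequality between the series. Multiplication by $z$ inserts a leading $0$. To lower the subscript from $k\geq4$ to $k-1$, replace each $e_i$ by $e_i+e_{i-1}+e_{i-2}$, with $e_{-1}=e_{-2}=0$. Since $P^2=1+2z+3z^2+2z^3+z^4$,
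\begin{equation}
zK_{k-1}=\ls{3,6,8,9}_k,\qquad z^2A_{k-1}=\ls{1,3,6,8,9}_k,\qquad z^2L_{k-1}=\ls{0,2,5,8,9}_k.
\label{eq:lists}
\end{equation}
The proof involves three main series, where the subscript $k-1$ on a list requires $k\geq4$:
\begin{align*}
U_k&=2zK_{k-1}+z^2L_{k-1}=\ls{6,14,21,26,27}_k,\\
F_k&=U_k-z^4P^{k-3}=\ls{6,14,20,26,27}_k=\ls{6,20,40,60,73,80,81}_{k-1},\\
G_k&=U_k-(z^2+z^3)P^{k-3}-z^2P^{k-4}=\ls{4,18,39,60,74,80,81}_{k-1}.
\end{align*}
From $K_{k-1}=L_{k-2}+(z+z^2)A_{k-2}$ and $A_j-L_j=P^{j-1}$ we also obtain
\begin{align}
U_k&=z^2L_{k-1}+2zL_{k-2}+2(z^2+z^3)A_{k-2},\label{eq:U}\\
G_k&=H_k+z^3A_{k-2}+(z^3+z^4)A_{k-3},\quad\text{where } H_k=z^2L_{k-1}+(2z+z^2+z^3)L_{k-2}+z^2L_{k-3}.\label{eq:G}
\end{align}

\begin{lemma}
\label{lem:M}
For $k\geq3$ we have $M_1(n,t)\doteq F_k$. For $k\geq4$ we have $M_0(n,t)\doteq G_k-(z^3+z^4)R_{k-3}$. If $k\geq4$ and $t\leq\max\{5,k+1\}$, then $M_0(n,t)\leq[z^t]G_k\leq M_1(n,t)$.
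\end{lemma}

\begin{proof}
By Lemma~\ref{lem:one}(a), $D_3(n-i,t-j)\doteq z^jA_{k-i+j}$ when $k-i+j\geq0$, and it is zero otherwise. Hence
\[
M_1(n,t)\doteq z^2A_{k-3}\big((1+4z+z^2)P+5+3z+z^3\big)=z^2A_{k-3}(6+8z+6z^2+6z^3+z^4)=F_k.
\]
In the same way, the first eight terms of $M_0(n,t)$ give
\[
z^2A_{k-4}\big((1+4z+z^2)P^2+(3+3z+2z^2)P+2z+z^2\big)=z^2A_{k-4}(4+14z+21z^2+21z^3+14z^4+6z^5+z^6)=G_k.
\]
The last two terms give $(z^7-z^5)A_{k-5}=-(z^3+z^4)R_{k-3}$ if $k\geq5$, and they vanish if $k=4$. Finally,
\[
F_k-G_k=(2z^2+2z^3+z^4-z^6)P^{k-4}.
\]
The negative term contributes nothing for $t\leq5$. The polynomial $P^{k-4}$ is symmetric and unimodal about degree $k-4$, since products of symmetric unimodal polynomials with nonnegative coefficients are symmetric and unimodal \cite[Proposition~1]{St}. Therefore $[z^{t-4}]P^{k-4}\geq[z^{t-6}]P^{k-4}$ for $t\leq k+1$.
\end{proof}

\section{Lower Bounds on $N_3(n,2,t)$}
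\label{sec3}

We evaluate the two pairs introduced in~\cite{WLF}. The first lemma shows that they are admissible. The second will also be used for the upper bound.

\begin{lemma}
\label{lem:adm}
If $|\x'|=|\y'|$, then the pair $(102\x',012\y')$ is admissible if and only if $\x'\neq\y'$.
\end{lemma}

\begin{proof}
A common subsequence obtained by one deletion begins with $0$ or $1$. In the first case it is $02\x'$, which is a subsequence of $012\y'$ exactly when $\x'=\y'$. The second case is symmetric.
\end{proof}

\begin{lemma}
\label{lem:special}
Let $k\geq4$ and $n\geq8$. If $\x=10201\cdots$ and $\y=01201\cdots$ have length $n$ and $x_n\neq y_n$, then
\begin{equation}
c_k(\x,\y)\leq[z^t]H_k+s_{k-2}(\x^{(5)})+s_{k-3}(\y^{(6)})+s_{k-3}(\y^{(7)}).
\label{eq:special}
\end{equation}
Equality holds if $n\geq9$, $\x=\sbb_n$, and $\y$ is $\sa_n$ with its last two symbols interchanged.
\end{lemma}

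\begin{proof}
The classes $2,02,12,00,11,101$ lead to the remainders $(\x^{(i)},\y^{(i)})$ with $i=3,3,3,4,5,5$ respectively. In each case the two remainders are distinct, because $x_n\neq y_n$. By Lemma~\ref{lem:two}, these classes contribute at most
\[
z^2L_{k-1}+zL_{k-2}+zL_{k-2}+z^2L_{k-2}+z^3L_{k-2}+z^2L_{k-3}=H_k.
\]
The remaining classes are $01$, $100$, $102$. Here $\x/01=\x^{(5)}$, while $\y/100$ and $\y/102$ are suffixes of $\y^{(6)}$ and $\y^{(7)}$ in some order. This proves \eqref{eq:special}.

For the particular pair and $3\leq i\leq7$, reversing and renaming turns $(\x^{(i)},\y^{(i)})$ into $(\sa_{n-i},\sbb_{n-i})$. By \eqref{eq:lev}, the first six bounds are attained. The classes $01,102,100$ lead to
\[
(\x^{(5)},\y^{(2)}),\qquad(\x^{(3)},\y^{(6)}),\qquad(\x^{(4)},\y^{(7)}).
\]
By periodicity, $\x^{(5)}$ is a prefix of $\y^{(2)}$, and $\y^{(i+3)}$ arises from $\x^{(i)}$ by deleting $x_{n-4},x_{n-2},x_n$ for $i=3,4$. So the last three bounds are attained as well.
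\end{proof}

\begin{theorem}
\label{thm:lower}
Let $t\geq2$ and $k=n-t\geq0$.
\begin{enumerate}
\item[(a)] If $n\leq3t/2$, then $N_3(n,2,t)=3^k$.
\item[(b)] If $k\geq3$ and $n\geq6$, then $N_3(n,2,t)\geq M_1(n,t)$.
\item[(c)] If $k\geq4$ and $n\geq9$, then $N_3(n,2,t)\geq M_0(n,t)$.
\item[(d)] $N_3(7,2,4)\geq21$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a) and (b) with $n\geq4$, take $\x=102\,\sbb_{n-3}$ and $\y=012\,\sa_{n-3}$. This pair is admissible by Lemma~\ref{lem:adm}.

(a) The hypothesis says that $n\geq3k$. Both sequences then begin with $k$ blocks that are permutations of $012$, so both contain all $3^k$ sequences of length $k$. For $n=2$ use the pair $(00,11)$, and for $n=3$ use $(012,210)$.

(b) By \eqref{eq:lev}, the classes $2,02,12$ contribute exactly $z^2L_{k-1}+2zL_{k-2}$. With $\w=\sa_{n-6}$, the classes $00,01,10,11$ lead to
\[
(2\w,12\w),\qquad(02\w,2012\w),\qquad(2102\w,12\w),\qquad(02\w,2\w).
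\]
In each pair the shorter sequence is a subsequence of the longer. By Lemma~\ref{lem:one}(a) and (b), these classes contribute $z^3A_{k-2}$, $z^2(A_{k-2}-R_{k-1})$, $z^2A_{k-2}$, and $z^3A_{k-2}$. By \eqref{eq:U}, the total is $U_k-z^2R_{k-1}=F_k$.

(c) Take the pair that gives equality in Lemma~\ref{lem:special}; it is admissible by Lemma~\ref{lem:adm}. The sequence $\x^{(5)}$ is periodic, while $\y^{(6)}$ and $\y^{(7)}$, reversed and renamed, are prefixes of $\sbb$. By Lemma~\ref{lem:one}(a) and (c) and \eqref{eq:G}, we get $c_k\doteq G_k-(z^3+z^4)R_{k-3}$. Now apply Lemma~\ref{lem:M}.

(d) The pair $(1020120,\,0120102)$ is admissible by Lemma~\ref{lem:adm}. Among the $27$ sequences of length $3$, the first misses exactly $011,111,211,221,222$, and the second misses exactly $111,211,220,221,222$. Hence $27-6=21$ are common to both.
\end{proof}

\section{The Upper Bound}
\label{sec4}

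We first prove the crude bound $U_k$ for pairs with different first symbols. We then show that a common prefix improves it to $F_k$, and finally treat pairs that differ at both ends.

\begin{lemma}
\label{lem:start}
Let $(\x,\y)$ be admissible with $x_1\neq y_1$, and let $k\geq3$. Then $c_k^a\preceq zK_{k-1}$ for every symbol $a$, and $c_k\preceq U_k$. Moreover, $c_k\preceq F_k$ unless, after renaming, $\x=102\cdots$ and $\y=012\cdots$.
\end{lemma}

\begin{proof}
Call $a$ \emph{early} if it is among the first two symbols of both sequences. If $a$ is not early, then $c_k^a\preceq z^2A_{k-1}\leq zK_{k-1}$ by \eqref{eq:lists}. If $a$ is early, we may assume that $\y/a=\y^{(2)}$. By admissibility this is not a subsequence of $\x/a$, which has length at most $n-1$. Lemma~\ref{lem:two} with $r=2$ gives $c_k^a\preceq zK_{k-1}$.

If at most one symbol is early, then
\[
c_k\preceq zK_{k-1}+2z^2A_{k-1}=\ls{5,12,20,25,27}_k\leq F_k.
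\]
Otherwise we may assume that $\x=10\cdots$ and $\y=01\cdots$. If $x_3\neq2$ or $y_3\neq2$, then
\[
c_k\preceq 2zK_{k-1}+z^3A_{k-1}=\ls{6,13,19,24,26,27}_k\leq F_k.
\]
If $x_3=y_3=2$, then $\x^{(3)}\neq\y^{(3)}$ by Lemma~\ref{lem:adm}. Hence $c_k^2\preceq z^2L_{k-1}$ and $c_k\preceq U_k$.
\end{proof}

For the induction over a common prefix, put $V_k=\ls{6,14,20,25,26,27}_k$, so that $V_k\leq F_k\leq U_k$.

\begin{lemma}
\label{lem:prefix}
Let $(\x,\y)$ be admissible, with longest common prefix of length $p$, and let $k\geq3$. Then
\[
c_k\preceq U_k\ \text{ if }p\leq1,\qquad c_k\preceq V_k\ \text{ if }p=2,\qquad c_k\preceq F_k\ \text{ if }p\geq3.
\]
If $k\geq4$, then $c_k\preceq F_k$ for every $p\geq1$.
\end{lemma}

\begin{proof}
The case $p=0$ is Lemma~\ref{lem:start}. For $p\geq1$ we use Lemma~\ref{lem:rec} and induction on $k$. By Lemma~\ref{lem:start}, each term $c_k^a(\x^{(p)},\y^{(p)})$ in Lemma~\ref{lem:rec} is at most $z^{p+1}K_{k-1}$.

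\textbf{Case $k=3$.} We need bounds on $c_2$ for admissible pairs. It is $0$ for lengths up to $3$, at most $8$ for length $5$ by Lemma~\ref{lem:one}(a), and always at most $9$. For length $4$ we claim that $c_2\leq4$. If the first symbols agree, this follows from
\begin{equation}
c_2(a\uu,a\vv)\leq3+c_2(\uu,\vv).
\label{eq:c2}
\end{equation}
If they differ, the class of an early symbol has at most two elements, and any other class has at most one. Then $c_2\geq5$ forces the form $(abcd,bacd)$, which is not admissible. This proves the claim.

Thus $c_2\preceq\ls{4,8,9}_3$ for every admissible pair. By \eqref{eq:c2}, this improves to $\ls{4,7,9}_3$ when the first symbols agree, as they do for $(\x^{(2)},\y^{(2)})$ if $p\geq3$. Lemma~\ref{lem:rec} now gives the following bounds on $c_3$, with all subscripts equal to $3$:
\[
\begin{array}{ll}
p=1:&\ls{4,8,9}+2\ls{0,3,6,8,9}=\ls{4,14,21,25,27}\leq U_3,\\[2pt]
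p=2:&\ls{4,8,9}+\ls{0,4,8,9}+\ls{0,0,3,6,8,9}=\ls{4,12,20,24,26,27}\leq V_3,\\[2pt]
p\geq3:&\ls{4,8,9}+\ls{0,4,7,9}+\ls{0,0,4,8,9}=\ls{4,12,20,26,27}\leq F_3.
\end{array}
\]

\textbf{Case $k\geq4$.} The pair $(\x^{(j)},\y^{(j)})$ has longest common prefix of length $p-j$. If $p\geq5$, induction gives $c_k\preceq PF_{k-1}=F_k$. For $p\leq4$, induction and $zK_{k-1}=\ls{3,9,17,23,26,27}_{k-1}$ give the first four rows below. All lists have subscript $k-1$.
\[
\begin{array}{c|l|cccccccc}
p=1&U_{k-1}+2z^2K_{k-1}&6&20&39&60&73&79&81&81\\
p=2&(1+z)U_{k-1}+z^3K_{k-1}&6&20&38&56&70&77&80&81\\
p=3&V_{k-1}+(z+z^2)U_{k-1}&6&20&40&60&73&80&81&81\\
p=4&F_{k-1}+zV_{k-1}+z^2U_{k-1}&6&20&40&60&73&79&81&81\\ \hline
&V_k&6&20&40&59&71&78&80&81\\
&F_k&6&20&40&60&73&80&81&81
\end{array}
\]
Each of the four rows is at most $F_k$, and the second is at most $V_k$.
\end{proof}

Call a pair \emph{special} if it has the form $(10201\cdots,\,01201\cdots)$ after renaming the symbols and possibly interchanging the two sequences.

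\begin{lemma}
\label{lem:ends}
Let $k\geq4$ and $n\geq8$, and let $(\x,\y)$ be admissible with $x_1\neq y_1$ and $x_n\neq y_n$. If the pair is not special, then $c_k\preceq F_k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:start} we may assume that $\x=102\cdots$ and $\y=012\cdots$. Then
\[
c_k^2\preceq z^2L_{k-1},\qquad c_k^{02},\,c_k^{12}\preceq zL_{k-2},\qquad c_k^{00}+c_k^{01},\ c_k^{10}+c_k^{11}\preceq(z^2+z^3)A_{k-2}.
\]
The last two bounds hold because $\x/00$ and $\x/01$ are suffixes of $\x^{(4)}$ and $\x^{(5)}$ in some order, and likewise for $\y/10$ and $\y/11$. By \eqref{eq:U}, these bounds add up to $U_k$. It therefore suffices to save $z^4P^{k-3}$ in one of them.

Suppose that $\{x_4,x_5\}\neq\{0,1\}$. Then $\x^{(6)}$ can replace $\x^{(5)}$ above, which saves $(z^3-z^4)A_{k-2}=z^3P^{k-2}\geq z^4P^{k-3}$. The same applies if $\{y_4,y_5\}\neq\{0,1\}$.

Otherwise, since the pair is not special, $x_4x_5$ and $y_4y_5$ are $01$ and $10$ in some order. In each of the classes $20$ and $21$, one remainder then has length $n-5$. Also $c_k^{22}\leq c_{k-2}(\x^{(6)},\y^{(6)})$, and $\x^{(6)}\neq\y^{(6)}$ because $x_n\neq y_n$. Hence
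\[
c_k^2\preceq2z^3A_{k-2}+z^4L_{k-2}=z^2L_{k-1}-z^4P^{k-3}.\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:upper}
Let $t\geq2$ and $k=n-t\geq3$. If $t\leq5$ and $(n,t)\neq(7,4)$, then $N_3(n,2,t)\leq M_1(n,t)$. If $t\geq6$, then $N_3(n,2,t)\leq\max\{M_0(n,t),M_1(n,t)\}$. Finally, $N_3(7,2,4)\leq21$.
\end{theorem}

\begin{proof}
Let $(\x,\y)$ be admissible. Lemma~\ref{lem:prefix} gives $c_k\preceq U_k=F_k+z^4P^{k-3}$. If $t\leq3$ or $k=3$, the extra term contributes $1$ at $(n,t)=(7,4)$ and nothing elsewhere. So let $t\geq4$ and $k\geq4$.

If $x_1=y_1$ or $x_n=y_n$, then Lemma~\ref{lem:prefix}, applied to the pair or to its reversal, gives $c_k\leq M_1(n,t)$. Otherwise Lemma~\ref{lem:ends} gives the same bound, unless the pair and its reversal are both special. Assume that they are, with $\x=10201\cdots$ and $\y=01201\cdots$. Applying Lemma~\ref{lem:one}(a) to the last three terms of \eqref{eq:special} gives $c_k\preceq G_k$, by \eqref{eq:G}. For $t\leq5$ this is at most $M_1(n,t)$, by Lemma~\ref{lem:M}.

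Let $t\geq6$. By Lemma~\ref{lem:M}, to obtain $c_k\leq M_0(n,t)$ we must save a further $(z^3+z^4)R_{k-3}$. This is zero for $k=4$, so let $k\geq5$. Then $n\geq11$, and each of $\x^{(5)},\y^{(6)},\y^{(7)}$ has length at least $4$. Since the reversed pair is special, one of $\x$ and $\y$, read backwards, has equal second and fourth symbols. If it is $\y$, then Lemma~\ref{lem:one}(c), applied to the reversals of $\y^{(6)}$ and $\y^{(7)}$, saves $(z^3+z^4)R_{k-3}$ in \eqref{eq:special}. If it is $\x$, the same lemma applied to the reversal of $\x^{(5)}$ saves $z^3R_{k-2}=z^3PR_{k-3}\geq(z^3+z^4)R_{k-3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part 1 is Theorem~\ref{thm:lower}(a). In part 2 we have $k\geq3$ and $n\geq6$, and in part 3 we have $k\geq4$ and $n\geq10$. Both parts therefore follow from Theorems~\ref{thm:lower} and~\ref{thm:upper}. Part 4 follows from part 3 and Lemma~\ref{lem:M}, because $n\geq2t-1$ means $t\leq k+1$.
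\end{proof}

\section{Conclusion}
\label{sec5}

We have proved the formula of Wang, Li, and Fu for $N_3(n,2,t)$ by hand, corrected its value at $(n,t)=(7,4)$, and extended the range in which $M_1(n,t)$ is shown to be the maximum. The exceptional value has a simple source. The crude bound $U_k$ exceeds $F_k$ by $z^4P^{k-3}$, and at $k=3$ this single extra subsequence can occur.

For $q\geq4$, the value of $N_q(n,2,t)$ is given in~\cite{WLF2} for sufficiently large $n$. It would be interesting to know whether the present method, with $P=1+z+\dots+z^{q-1}$, determines it for all $n$.

\end{document}
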